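# Sharp comparisons between Neumann and Steklov eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ratio $F_k(\Omega)=|\Omega|\mu_k(\Omega)/P(\Omega)\sigma_k(\Omega)$ of the normalized Neumann and Steklov eigenvalues of a plane domain. Henrot and Michetti conjectured that $1\le F_1\le 2$ for convex domains. In the limit of thin convex domains we prove both inequalities, for every $k$, and both are optimal. We then show that there is a universal $N$ such that $F_k>1$ for all convex domains when $k\ge N$, and for all $k$ when the domain is $N$ times longer than wide. The constant $1$ is optimal and, in this range, only collapsing rectangles approach it. Finally, we prove the conjecture of Henrot and Michetti that describes the Blaschke–Santaló diagram of $(P\sigma_1,|\Omega|\mu_1)$.

## 1. Introduction

On a bounded Lipschitz open set $\Omega\subset\mathbb R^2$ with outer normal $\nu$, we consider the Steklov and the Neumann problems
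$$
\begin{cases}\Delta v=0&\text{in }\Omega,\\ \partial_\nu v=\sigma v&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}-\Delta u=\mu u&\text{in }\Omega,\\ \partial_\nu u=0&\text{on }\partial\Omega.\end{cases}
$$
Their eigenvalues $0=\sigma_0\le\sigma_1\le\cdots$ and $0=\mu_0\le\mu_1\le\cdots$ are given by
$$
\sigma_k(\Omega)=\min_{X}\max_{0\ne v\in X}\frac{\int_\Omega|\nabla v|^2}{\int_{\partial\Omega}v^2},\qquad
\mu_k(\Omega)=\min_{X}\max_{0\ne u\in X}\frac{\int_\Omega|\nabla u|^2}{\int_{\Omega}u^2},
$$
where $X$ runs over the subspaces of $H^1(\Omega)$ of dimension $k+1$.

Relations between the two spectra go back to [KuS]; see [GHL], [GKL], [HS] for more recent ones. We compare them through the scale invariant functional
$$
F_k(\Omega)=\frac{|\Omega|\,\mu_k(\Omega)}{P(\Omega)\,\sigma_k(\Omega)},\qquad k\ge1,
$$
where $|\Omega|$ is the area and $P(\Omega)$ the perimeter. Henrot and Michetti [HM] showed that $F_1$ can be arbitrarily small or large in general, and that $0.62<F_1\le9.04$ for convex sets. They conjectured that $1\le F_1\le2$ for convex sets, that the infimum is not attained, and that minimizing sequences are collapsing rectangles.

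Let us describe our results and the plan of the paper. Section 2 deals with thin domains. For a concave function $h\ge0$ on $[0,1]$, $h\not\equiv0$, let $\mu_k(h)$ and $\sigma_k(h)$ be the $k$-th nontrivial eigenvalues of
$$
-(hu')'=\mu\,hu\qquad\text{and}\qquad-(hv')'=\sigma v,
$$
with natural boundary conditions. By [HM, Section 3], when a domain of thickness $\epsilon h(x)$ collapses, $F_k$ tends to
$$
F_k(h)=\frac{\mu_k(h)\int_0^1h}{\sigma_k(h)} .
$$
The bounds obtained in [HM] are $\pi^2/12\le F_1(h)\le4$. We find the optimal ones, for the whole spectrum.

**Theorem 1.1.** *For every such $h$ and every $k\ge1$,*
$$1\le F_k(h)\le2 .$$
*Equality holds on the left if and only if $h$ is constant. It holds on the right for every triangular profile.*

In Section 3 we pass to two-dimensional convex domains. Let $w$ be the minimal width of $\Omega$ and $L\ge w$ its width in the orthogonal direction, so that $\Omega$ is inscribed in an $L\times w$ rectangle. Our main result is the following.

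**Theorem 1.2.** *There are universal constants $N,c>0$ such that, for every bounded convex open set $\Omega\subset\mathbb R^2$ and every $k\ge 1$ with $kL\ge Nw$,*
$$
F_k(\Omega)\ \ge\ 1+c\left[\frac wL+\Big(1-\frac{|\Omega|}{Lw}\Big)^2\right].\tag{1.1}
$$
*In particular, if $k\ge N$, then $P(\Omega)\sigma_k(\Omega)<|\Omega|\mu_k(\Omega)$ for every convex $\Omega$. For these $k$, the infimum of $F_k$ among convex sets equals $1$, it is not attained, and every minimizing sequence satisfies $w/L\to0$ and $|\Omega|/(Lw)\to1$.*

For a fixed smooth domain the Weyl laws give $F_k\to4$. They are not uniform in the domain, and the constant $1$ is optimal for each $k$.

Theorem 1.2 falls short of the conjecture of [HM] for $k=1$. It leaves undecided finitely many indices on a compact family of shapes, namely $kL<Nw$, and our $N$ is not explicit. We treat the upper bound only in the thin limit.

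Section 4 is about the Blaschke–Santaló diagram
$$
\mathcal E=\{(P(\Omega)\sigma_1(\Omega),\,|\Omega|\mu_1(\Omega)):\ \Omega\subset\mathbb R^2\text{ bounded, open and Lipschitz}\}.
$$
Its closure was found in [HM]. We determine the set itself, which proves Conjecture 1 of that paper. Here $\mathbb D$ is the unit disk.

**Theorem 1.3.** $\ \mathcal E=\big((0,8\pi)\times(0,\pi\mu_1(\mathbb D))\big)\cup\{(0,0),\,(2\pi,\pi\mu_1(\mathbb D))\}$.

## 2. Convex case: thin domains

For a positive function $a$ and a measure or density $m$ on $[0,1]$, let $\lambda_k(a,m)$ be the $k$-th nontrivial eigenvalue of the quotient $\int av'^2\,dx/\int v^2\,dm$ on $H^1(0,1)$. Thus $\sigma_k(h)=\lambda_k(h,1)$ and $\mu_k(h)=\lambda_k(h,h)$. We will join the two problems by the family $\lambda_k(h^\beta,h^\gamma)$. The derivative in $\gamma$ is a covariance between $\log h$ and the square of the eigenfunction, so we estimate this covariance first.

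### 2.1. A correlation inequality

**Lemma 2.1.** *Let $g$ be smooth, positive and concave on a compact interval, with $\max g=1$. Let $V=-\log g$, and let $\langle\cdot\rangle$ be the mean with respect to $g\,dt$. Let $u$ be a nonconstant solution of $-(gu')'=\lambda gu$ with $u'=0$ at both ends, and set*
$$
C=\frac{\langle Vu^2\rangle}{\langle u^2\rangle}-\langle V\rangle,\qquad
S=\frac{\langle Vu^2\rangle}{\langle u^2\rangle}-\frac{\langle Vu'^2\rangle}{\langle u'^2\rangle}.
$$
*Then*
$$
\frac{\langle(1-g)^2\rangle}{48000}\le C\le\frac12,\qquad S\le2000\,C .
$$

*Proof.* We may assume that $g\not\equiv1$ and, after a dilation, that $\lambda=1$. We use Sonin's function $E=u^2+u'^2$. The equation gives
$$
E'=2V'u'^2,\qquad(guu')'=g(u'^2-u^2),\qquad(g^2u'^2)'=-2g^2uu'.\tag{2.1}
$$
Hence $\langle E\rangle=2\langle u^2\rangle=2\langle u'^2\rangle$, and $E$ is minimal at a maximum point $t_0$ of $g$. We normalize $u$ so that $E(t_0)=1$.

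The point $t_0$ cuts the interval into one or two nondegenerate *sides*. When working on a side $I$, we translate and reflect so that $I=[0,t_0]$. Then $g'\ge0$ and $E'\le0$ on $I$, $u'(0)=0$, and $g'u'$ vanishes at $t_0$. On $I$ we set
$$
G(t)=\int_0^tg,\qquad\zeta=\frac{g'G}{g^2},\qquad q=-g^2\Big(\frac{g'}{g^2}\Big)'=-g''+\frac{2g'^2}{g}\ge0 .
$$
Since $g'(t)G(t)\le\int_0^tg'g$, we have $0\le\zeta\le\frac12$. Let $\langle\cdot\rangle_I$ be the mean on $I$ for $g\,dt$, and let $p_I$ be the fraction of the total mass carried by $I$. We put
$$
\alpha=\langle V\rangle,\quad\alpha_I=\langle V\rangle_I,\quad E_I=\langle E\rangle_I,\quad K_I=\langle VE\rangle_I-\alpha_IE_I,\quad s_I=\tfrac12\langle qu'^2/g\rangle_I .
$$
From $\zeta g=-V'G$ we get $\alpha_I=\langle\zeta\rangle_I\le\frac12$. Therefore $0<\alpha=\langle\zeta\rangle\le\frac12$.

**Step 1. The upper bound.** On each side $(GE)'=gE-2\zeta gu'^2\ge gu^2$, so
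$$
\int_0^tgu^2\le G(t)E(t).\tag{2.2}
$$
In particular $\langle u^2\rangle_I\le1$. Multiplying (2.2) by $-V'$ and integrating gives $\langle Vu^2\rangle_I\le\langle\zeta E\rangle_I$. Since $E\ge1$ and $\langle u^2\rangle\le 1$,
$$
\langle Vu^2\rangle\le\tfrac12\langle E\rangle-\langle(\tfrac12-\zeta)E\rangle\le\langle u^2\rangle-(\tfrac12-\alpha)\le(\tfrac12+\alpha)\langle u^2\rangle .
$$
This is $C\le\frac12$. We also have $\langle u'^2\rangle_I=\langle u^2\rangle_I-u(t_0)\langle u\rangle_I\le2$, whence
$$
1\le E_I\le3.\tag{2.3}
$$

**Step 2. Estimates on one side.** In this step $\int$ without limits stands for $G(t_0)^{-1}\int_I$. Let $\Gamma(t)=\int_0^t(V-\alpha_I)g$, so that $K_I=\int\Gamma|E'|$. We claim that $VG\le2\Gamma$.

As a function of $\tau=G/G(t_0)$, $V$ is convex and nonincreasing, and it vanishes at $\tau=1$. It is therefore a positive superposition of the functions $(b-\tau)_+$ with $0<b\le1$. For such a function, $(2\Gamma-VG)/G(t_0)$ equals $\tau b(1-b)$ if $\tau\le b$, and $b^2(1-\tau)$ if $\tau\ge b$. This proves the claim. Consequently
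$$
K_I\ge\frac12\int VG|E'|=\int V\zeta gu'^2\ge0.\tag{2.4}
$$
For $\chi=1$ or $\chi=1-g$, let $Z_\chi=\int\chi\zeta gE$. An integration by parts gives $Z_1=\alpha_IE_I+K_I-\int VG|E'|$, so
$$
|Z_1-\alpha_IE_I|\le K_I.\tag{2.5}
$$
Next we write $2gu'^2=gE+(guu')'$, integrate by parts, and use $\zeta'=g'/g-Gq/g^2$:
$$
2\int\chi\zeta gu'^2=Z_\chi-\int\chi g'uu'+\int\chi\frac Gg\,q\,uu'-\int\chi'\zeta g\,uu'.\tag{2.6}
$$
By (2.1), the second term on the right equals $-\frac12\int(\chi g'/g^2)'g^2u'^2$. It is nonnegative, and it equals $s_I$ when $\chi=1$. Since $\chi^2E$ is nonincreasing,
$$
\int\chi^2G^2E\,\frac q{g^2}\le\int(\chi^2G^2E)'\frac{g'}{g^2}\le2Z_\chi .
$$
By the Cauchy–Schwarz inequality, the third term is then at most $2\sqrt{s_IZ_\chi}$ in absolute value.

Take $\chi=1$. The left side of (2.6) is $-\int GE'=E_I-1$, so $|E_I-1-Z_1-s_I|\le2\sqrt{s_IZ_1}$. Young's inequality turns this into
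$$
(\rho-1)(E_I-1-\rho Z_1)\le\rho\,s_I\qquad\text{for every }\rho>0.\tag{2.7}
$$

Take now $\chi=1-g$. We have $\int g'^2u'^2/g\le s_I$ and, as $g'E/g$ is nonincreasing,
$$
\int g^3\zeta^2E=-\int\chi'\,\frac{g'G^2E}{g}=\int\chi\Big(\frac{g'G^2E}g\Big)'\le2Z_\chi .
$$
So the last term of (2.6) is at most $\sqrt{2s_IZ_\chi}$ in absolute value. Using (2.4) and $\chi\le V$, we obtain
$$
2K_I\ge Z_\chi-(2+\sqrt2)\sqrt{s_IZ_\chi}\ge\tfrac12Z_\chi-6s_I .
$$
Since $Z_\chi\ge\int(1-g)g'G=\frac12\langle(1-g)^2\rangle_I$, it follows that
$$
\langle(1-g)^2\rangle_I\le24\,(K_I+s_I).\tag{2.8}
$$

**Step 3. Putting the sides together.** Let $s=\sum p_Is_I$ and $Q=\sum p_I(K_I+s_I)$. By (2.1), $\langle V(u^2-u'^2)\rangle=\langle V'uu'\rangle=s$. Hence
$$
S=\frac{2s}{\langle E\rangle},\qquad C=\frac{Y}{\langle E\rangle},\qquad\text{where }\ Y=Q-\sum_Ip_I(\alpha-\alpha_I)E_I .
$$
By (2.8) and $\langle E\rangle\le2$, it is enough to prove that $Y\ge Q/1000$. We first check that
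$$
(\alpha-\alpha_I)\Big(E_I-\frac1{1-\alpha}\Big)\le2\alpha\,(K_I+s_I).\tag{2.9}
$$
If $\alpha_I\ge\alpha/2$, we take $\rho=\alpha/\alpha_I\le2$ in (2.7) and use (2.5). This gives
$$
\frac{\alpha-\alpha_I}{\alpha}\big((1-\alpha)E_I-1\big)\le s_I+|\rho-1|K_I\le s_I+K_I,
$$
and (2.9) follows because $\alpha\le\frac12$. If $\alpha_I<\alpha/2$, we take $\rho=2$ and get $(1-2\alpha_I)E_I\le1+2(K_I+s_I)$. Then (2.9) follows from $1-2\alpha_I\ge1-\alpha$ and $\alpha-\alpha_I\le\alpha(1-2\alpha_I)$.

Since $\sum p_I(\alpha-\alpha_I)=0$, (2.9) yields $Y\ge(1-2\alpha)Q$. This concludes the proof if $1-2\alpha\ge10^{-3}$.

Suppose that $1-2\alpha<10^{-3}$. The same cancellation, with (2.3) and $\alpha_I\le\frac12$, yields $Y\ge Q-(1-2\alpha)$. Moreover $V\le(1-g)/\sqrt g$, and $\langle1/g\rangle\le2$ by concavity. Thus $\alpha^2\le2\langle(1-g)^2\rangle\le48Q$. So $Q\ge1/200$ and $Y\ge Q/2$. ∎

### 2.2. Optimal bounds for $F_k(h)$

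We set
$$
\delta(h)=\int_0^1\Big(1-\frac h{\max h}\Big)^2dx,\qquad b_0=1-10^{-4},\qquad c_1=10^{-7}.
$$
The exponent $b<1$ in the next statement will absorb the two-dimensional errors in Section 3.

**Proposition 2.2.** *Let $h$ be smooth, positive and concave on $[0,1]$, and let $k\ge1$. Then $F_k(h)\le2$, and*
$$
\mu_k(h^b)\int_0^1h\ \ge\ e^{c_1\delta(h)}\sigma_k(h)\qquad\text{for every }b\in[b_0,1].
$$

*Proof.* We may assume that $\max h=1$. For $0\le\gamma\le\beta\le1$ with $\beta+\gamma\ge1$, let
$$
\Lambda(\beta,\gamma)=\lambda_k(h^\beta,h^\gamma)\,\frac{\int h^\gamma}{\int h^\beta}.
$$
Then $\Lambda(1,0)=\sigma_k(h)/\int h$ and $\Lambda(b,b)=\mu_k(h^b)$.

In the variable $t$ given by $dt=h^{(\gamma-\beta)/2}dx$, the eigenvalue equation becomes that of Lemma 2.1, with $g=h^{(\beta+\gamma)/2}$ and $g\,dt=h^\gamma dx$. This weight is concave in $t$, because $dg/dt=\frac{\beta+\gamma}{2\beta}(h^\beta)'$. The eigenvalue is simple, and differentiating the Rayleigh quotient gives
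$$
\partial_\gamma\log\Lambda=\frac{2C}{\beta+\gamma},\qquad\partial_\beta\log\Lambda\le\frac{2(S-C)}{\beta+\gamma}.
$$
In the second formula we used that the mean of $-\log h$ for $h^\beta dx$ does not exceed its mean for $h^\gamma dx$.

**Upper bound.** For $\beta=1$ we have $\partial_\gamma\log\Lambda\le1/(1+\gamma)$. Hence $\Lambda(1,1)\le2\Lambda(1,0)$.

**Lower bound.** Along the segment $(\beta,\gamma)=(1-(1-b)\tau,\,b\tau)$, $0\le\tau\le1$, we have
$$
\frac d{d\tau}\log\Lambda\ge\big(b-2000(1-b)\big)C\ge\frac C2 .
$$
Since $g\le\sqrt h$, we have $\langle(1-g)^2\rangle\ge\frac14\int(1-h)^2h$. By concavity, the set $\{h<\frac14\}$ is not longer than $\{\frac14\le h\le\frac12\}$. Therefore
$$
\delta(h)\le5\int_{\{h\ge1/4\}}(1-h)^2\le20\int(1-h)^2h .
$$
Lemma 2.1 now gives $C/2\ge c_1\delta(h)$, and we integrate in $\tau$. ∎

*Proof of Theorem 1.1.* The eigenvalues $\mu_k(h)$ and $\sigma_k(h)$ are continuous for the $L^2$ convergence of concave profiles [HM, Lemmas 3.4 and 3.6]. So Proposition 2.2 with $b=1$ gives $e^{c_1\delta(h)}\le F_k(h)\le2$ for every $h$. Constants give $F_k=1$. For a triangular profile of height $1$, the proof of [HM, Lemma 4.1] shows that the numbers $\sqrt{\mu_k}$ and $2\sqrt{\sigma_k}$ are the positive roots of one and the same equation. Hence $F_k=2$. ∎

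## 3. Convex case: the lower bound for $F_k(\Omega)$

We take the direction of minimal width as the vertical one and write
$$
\Omega=\{0<x<L,\ f_-(x)<y<f_+(x)\},\qquad h=f_+-f_- .
$$
The set $\overline\Omega-\overline\Omega$ contains the closed disk of radius $w$ centered at the origin. So $\overline\Omega$ has a vertical chord of length $w$, and the concave functions $f_+$ and $-f_-$ have a common maximum point $x_0$. Consequently
$$
\max h=h(x_0)=w,\qquad|h'|=|f_+'|+|f_-'|.\tag{3.1}
$$
We distinguish two regimes, according to the size of $z=w\sqrt{\mu_k(\Omega)}$.

### 3.1. Low frequencies

**Proposition 3.1.** *There are universal $z_0,c>0$ such that (1.1) holds whenever $z<z_0$.*

We scale so that $L=1$, and we use only (3.1), not the minimality of the width. Area, perimeter and eigenvalues are continuous for the Hausdorff convergence of convex domains ([HP], [B]). By approximation we may therefore assume that $f_\pm$ are smooth and $h>0$ on $[0,1]$. We write $\delta=\delta(h)$. All constants below are independent of $k$ and $\Omega$.

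We begin with the Neumann eigenvalue. The passage to a Schrödinger operator comes from [PW]. It was combined with averages on vertical sections, for $k=1$, by Li, Sun and Wang [LSW].

**Lemma 3.2.** *If $z\le1/200$, then $\mu_k(\Omega)\ge\mu_k(h^{b_0})\ge\pi^2$.*

*Proof.* For $u\in C^1(\overline\Omega)$, let $U(x)=\int_0^1u(x,f_-(x)+th(x))\,dt$. By (3.1), $|f_-'+th'|\le|h'|$. On each vertical section, the Cauchy–Schwarz and Poincaré inequalities give
$$
hU'^2\le(1+2h'^2)\int\big(u_x^2+\tfrac12u_y^2\big)dy,\qquad\int u^2dy\le hU^2+\frac{w^2}{\pi^2}\int u_y^2\,dy .
$$
Put $\tilde h=h/(1+2h'^2)$. For $0<\mu\le\pi^2/(2w^2)$ we obtain
$$
\int_\Omega\big(|\nabla u|^2-\mu u^2\big)\ge\int_0^1\big(\tilde hU'^2-\mu hU^2\big).
$$
If $\mu>\mu_k(\Omega)$, the left side is negative definite on a space of dimension $k+1$, and hence so is the right side. Thus $\lambda:=\lambda_k(\tilde h,h)\le\mu_k(\Omega)$.

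Let $U$ now be an eigenfunction for $\lambda$. The function $\phi=\tilde hU'/\sqrt h$ vanishes at both ends, has $k-1$ interior zeros, and solves
$$
-\phi''+(W_1-2\lambda h'^2)\phi=\lambda\phi,\qquad\text{where }\ W_b=-\frac b2\frac{h''}h+\Big(\frac b2+\frac{b^2}4\Big)\frac{h'^2}{h^2}\ge0 .
$$
So $\lambda$ is the $k$-th Dirichlet eigenvalue for the potential $W_1-2\lambda h'^2$. In the same way, $\mu_k(h^b)$ is the $k$-th Dirichlet eigenvalue for $W_b$. We conclude by comparing the potentials:
$$
2\lambda h'^2\le2z^2\frac{h'^2}{h^2}\le\frac{1-b_0}2\frac{h'^2}{h^2}\le W_1-W_{b_0}.\qquad∎
$$

With Proposition 2.2, this gives
$$
|\Omega|\,\mu_k(\Omega)\ge e^{c_1\delta}\sigma_k(h),\qquad\sigma_k(h)\le z^2/w,\qquad w\le z/\pi.\tag{3.2}
$$

We turn to the Steklov eigenvalue. The projection on the $x$ axis of half the arclength measure of $\partial\Omega$ has the form $dx+\eta$ with $\eta\ge0$. The measure $\eta$ has atoms $h(0)/2$ and $h(1)/2$ at the endpoints, and a density at most $\min(|h'|/2,\,h'^2/4)$. Its mass therefore satisfies $|\eta|\le w$. Testing with functions of $x$ alone, we get
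$$
P(\Omega)\sigma_k(\Omega)\le(1+|\eta|)\,\lambda_k(h,dx+\eta).\tag{3.3}
$$
When $h$ is almost constant, the factor $1+|\eta|$ exceeds the gain in (3.2). We compensate for it by showing that most of $\eta$ lies where the eigenfunction is large.

**Lemma 3.3.** *There are universal $\delta_0,z_1>0$ such that, if $\delta\le\delta_0$ and $z\le z_1$, then*
$$
P(\Omega)\sigma_k(\Omega)\le\sigma_k(h)\exp\big(9\sqrt z\,\delta-\tfrac12|\eta|\big).
$$

*Proof.* The set $\{h\ge w/2\}$ is an interval containing $\frac12$, and its complement has length at most $4\delta$. Let $a=w/\sqrt z$, so that $w\le a\le\sqrt z/\pi$. We call the end interval $[0,a]$ *blunt* if $h(a)\ge w/2$, and similarly for $[1-a,1]$. Let $\eta_1$ be the restriction of $\eta$ to the blunt ends, and let $\eta_2=\eta-\eta_1$.

**Step 1. We have $|\eta_2|\le6\sqrt z\,\delta$.** If some end is not blunt, then $a\le4\delta$ and $|\eta|\le w\le4\sqrt z\,\delta$. Otherwise $|\eta_2|\le\frac14\int_a^{1-a}h'^2$. On $[0,x_0]$ concavity gives $xh'(x)\le2(w-h(x/2))$, and the symmetric bound holds on $[x_0,1]$. Hence $\int_a^{1-a}h'^2\le8w^2\delta/a^2=8z\delta$.

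**Step 2. The eigenfunction on the blunt ends.** Let $m_t=dx+t\eta_1$ for $0\le t\le1$, and let $v$ be an eigenfunction for $\lambda=\lambda_k(h,m_t)$. By (3.2), $\lambda\le z^2/w$. We claim that
$$
v^2\ge\frac32\int v^2dm_t\quad\text{on the blunt ends}.\tag{3.4}
$$
Let $E=v^2+hv'^2/\lambda$, and let $B$ be the closure of the complement of the blunt ends. On $B$ we have $E'=-h'v'^2/\lambda$ and $(hE)'=h'v^2$. We normalize $v$ so that $E=1$ at a point where $h|_B$ is maximal. Then
$$
1\le E\le w/h\quad\text{on }B.
$$

Suppose that $[0,a]$ is blunt, and let $x\le a$. By concavity $h(x)\ge wx/(2a)$. Also $\eta([0,x])\le2h(x)$, because this mass is at most $h(x)/2$ if $x\le x_0$, while $h(x)\ge w/2$ if $x>x_0$. Thus $m_t([0,x])\le4a\,h(x)/w$. With $M=\max_{[0,a]}|v|$, the equation gives $|v'|\le4\lambda aM/w$. Hence
$$
a|v'|\le4zM,\qquad hv'^2/\lambda\le16zM^2\qquad\text{on }[0,a].
$$
So both $v^2$ and $E$ equal $(1+O(z))E(a)$ on $[0,a]$, where $1\le E(a)\le2$.

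Suppose that $[0,a]$ is not blunt, and let $y$ be the first point where $h=w/2$. Since $xh'\le h$, we have $(xE)'\ge v^2$ on $[0,y]$. So $\int_0^yv^2\le2y$, and
$$
\int_0^yE=2\int_0^yv^2-v(y)\int_0^yv\le6y\le24\,\delta .
$$
The other end is treated in the same way. On the rest of $B$ we have $E\le w/h\le1+2(1-h/w)$. Altogether,
$$
2\int v^2dm_t=\int_0^1E\,dx+t\int v^2d\eta_1\le1+O(\sqrt\delta+\sqrt z).
$$
Since $v^2\ge1-O(z)$ on the blunt ends, (3.4) holds when $\delta_0$ and $z_1$ are small.

**Step 3. Conclusion.** The eigenvalue $\lambda_k(h,m_t)$ is simple, and by (3.4)
$$
\frac d{dt}\log\lambda_k(h,m_t)=-\frac{\int v^2d\eta_1}{\int v^2dm_t}\le-\frac32|\eta_1| .
$$
As $dx+\eta\ge m_1$, the right side of (3.3) is at most
$$
\sigma_k(h)\exp\big(|\eta|-\tfrac32|\eta_1|\big)=\sigma_k(h)\exp\big(\tfrac32|\eta_2|-\tfrac12|\eta|\big).
$$
Step 1 finishes the proof. ∎

*Proof of Proposition 3.1.* Since $\delta\ge(1-|\Omega|/w)^2$, it suffices to show that $\log F_k(\Omega)\ge c(\delta+w)$.

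If $\delta>\delta_0$, then (3.2) and (3.3) give $\log F_k\ge c_1\delta-w$. This is enough for small $z_0$, because $w\le z/\pi$.

If $\delta\le\delta_0$, then (3.2) and Lemma 3.3 give $\log F_k\ge\frac12(c_1\delta+|\eta|)$ for small $z_0$. It remains to check that $\delta+|\eta|\ge w/32$. If $h(w/8)<w/2$, then $\delta\ge w/32$. Otherwise the part of $\partial\Omega$ over $[0,w/8]$ has length at least $w/2$, so $|\eta|\ge w/4-w/8$. ∎

### 3.2. High frequencies

When $z$ is not small the transversal modes matter, and we count them. For $h,\sigma>0$, let
$$
n(h)=\sum_{j\ge0}\Big(1-\frac{\pi^2j^2}{h^2}\Big)_+^{1/2},
$$
and define $\xi_e(\sigma,h)$ and $\xi_o(\sigma,h)$ as the positive solutions of
$$
\xi_e\tanh(\xi_eh/2)=\sigma,\qquad\xi_o\coth(\xi_oh/2)=\sigma,
$$
with $\xi_o=0$ if $\sigma h\le2$. These are the wave numbers of the even and odd Steklov modes of a strip of width $h$. They are continuous, and nondecreasing in $\sigma$.

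**Lemma 3.4.** *Let $h$ be positive and concave on $(0,1)$, with mean $\bar h$. There is $\sigma<\bar h/2$ such that*
$$
\int_0^1n(h)\,dt<\int_0^1(\xi_e+\xi_o)(\sigma,h)\,dt .
$$

*Proof.* By monotone convergence, it suffices to prove the strict inequality for $\sigma=\bar h/2$. From $\tanh y<y$ we get $\xi_e>(\bar h/h)^{1/2}$, so $\int\xi_e>1$ by Jensen's inequality. It remains to show that $\xi_o\ge n(h)-1$ at every point. This is clear where $h\le\pi$.

Let $h>\pi$. Concavity gives $h\le2\bar h$, so $\sigma\ge h/4>2/h$. From $y^2\coth^2y\le1+y^2$ we get
$$
\xi_o^2\ge\frac{h^2}{16}-\frac4{h^2}.
$$
If $h\le2\pi$, the right side is at least $1-\pi^2/h^2=(n(h)-1)^2$, because
$$
\frac{h^2}{16}+\frac{\pi^2-4}{h^2}\ge\frac12\sqrt{\pi^2-4}>1 .
$$
If $h>2\pi$, we apply the trapezoidal rule to the concave function $\varphi(y)=(1-\pi^2y^2/h^2)^{1/2}$, whose integral over $[0,h/\pi]$ is $h/4$. With $J=\lfloor h/\pi\rfloor\ge2$ we have $\varphi(J)<3/4$, and therefore
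$$
n(h)-1\le\frac h4-\frac12+\frac{\varphi(J)}2\le\frac h4-\frac18\le\frac h4-\frac{16}{h^3}\le\xi_o.\qquad∎
$$

**Proposition 3.5.** *Let $z_0>0$. Suppose that the convex sets $\Omega_i$ and the integers $k_i\ge1$ satisfy $k_iL_i/w_i\to\infty$ and $w_i^2\mu_{k_i}(\Omega_i)\ge z_0^2$. Then $\liminf F_{k_i}(\Omega_i)>1$.*

*Proof.* We pass to a subsequence realizing the lower limit, and scale so that $\mu_{k_i}(\Omega_i)=1$. Then $w_i\ge z_0$.

By the Payne–Weinberger inequality $\mu_1\ge\pi^2/\mathrm{diam}^2$ [PW], a convex set of diameter less than $\pi$ has only one Neumann eigenvalue in $[0,1]$. Neumann bracketing with a square grid of mesh $2$ shows that a convex subset of an $\ell\times w$ rectangle has at most
$$
(\ell/2+1)(w/2+1)\tag{3.5}
$$
eigenvalues in $[0,1]$. Since $k_iL_i/w_i\to\infty$, this forces $L_i\to\infty$. Up to a further subsequence, there are two cases.

**Case 1: $w_i\to\infty$.** We use a grid of mesh $3$. A full square has $\mu_1=\pi^2/9>1$. There are $O(L_i)$ squares meeting $\partial\Omega_i$, and we cut each of them into four. Since $|\Omega_i|\ge L_iw_i/2$, bracketing gives $k_i\le(\frac19+o(1))|\Omega_i|$. Simply connected domains satisfy the Hersch–Payne–Schiffer inequality $P\sigma_k\le2\pi k$ [HPS]. Hence $\liminf F_{k_i}(\Omega_i)\ge9/(2\pi)>1$.

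**Case 2: $w_i$ has a finite limit.** We may assume that $h_i(L_it)$ converges locally uniformly on $(0,1)$ to a positive concave function $h(t)$. Then $|\Omega_i|/L_i\to\bar h$ and $P(\Omega_i)/L_i\to2$.

Fix $\epsilon>0$. We cut off the two end parts of $\Omega_i$ of length $\epsilon L_i$, and divide the rest into $M$ vertical slabs of equal length $\ell_i$. On the slabs, $|f_\pm'|\le w_i/(\epsilon L_i)\to0$. Let $L_it_j$ be the middle abscissa of the $j$-th slab. We map this slab onto an $\ell_i\times h(t_j)$ rectangle, keeping $x$ and acting affinely on each vertical section. If first $M$ and then $i$ are large, the differential of this map is within $\epsilon$ of the identity. The Rayleigh quotients thus change by factors $1+O(\epsilon)$.

The Neumann eigenvalues of an $\ell\times h$ rectangle are $\pi^2(p^2/\ell^2+j^2/h^2)$ with integers $p,j\ge0$. By (3.5), the end parts contribute $O(\epsilon L_i)$ eigenvalues in $[0,1]$. We apply Neumann bracketing and let $i\to\infty$, $M\to\infty$ and $\epsilon\to0$, in this order. This gives
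$$
\limsup_i\frac{\pi k_i}{L_i}\le\int_0^1n(h)\,dt .
$$
For the Steklov problem we use test functions supported in the slabs. Consider an $\ell\times h$ rectangle with Dirichlet condition on the vertical sides and Steklov condition on the horizontal ones. Its eigenvalues are $\xi\tanh(\xi h/2)$ and $\xi\coth(\xi h/2)$, where $\xi=p\pi/\ell$ and $p\ge1$. The same passage to the limit gives, for every $\sigma>0$,
$$
\liminf_i\frac\pi{L_i}\,\#\{j:\sigma_j(\Omega_i)\le\sigma\}\ge\int_0^1(\xi_e+\xi_o)(\sigma,h)\,dt .
$$
With the $\sigma$ of Lemma 3.4, we deduce that $\sigma_{k_i}(\Omega_i)\le\sigma$ for large $i$. Hence $\liminf F_{k_i}(\Omega_i)\ge\bar h/(2\sigma)>1$. ∎

*Proof of Theorem 1.2.* Let $z_0$ be given by Proposition 3.1, which proves (1.1) when $z<z_0$. By Proposition 3.5, there are $N,c'>0$ such that $F_k(\Omega)\ge1+c'$ whenever $z\ge z_0$ and $kL\ge Nw$. The bracket in (1.1) is at most $2$, so (1.1) holds in this case too, after decreasing $c$.

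Since $L\ge w$, (1.1) applies to every convex set when $k\ge N$. Finally, for each $k$, the ratio $F_k\big((0,1)\times(0,\epsilon)\big)$ tends to $1$ as $\epsilon\to0$ [HM, Lemmas 3.2 and 3.5]. The remaining assertions follow. ∎

## 4. The Blaschke–Santaló diagram and open problems

### 4.1. The diagram $\mathcal E$

Let $U$ be a Lipschitz domain and $\Theta\ge0$ a bounded nonzero weight on $\partial U$. We denote by $\bar\sigma(U,\Theta)$ the first nontrivial eigenvalue of the quotient $\int_U|\nabla v|^2/\int_{\partial U}\Theta v^2$, multiplied by $\int_{\partial U}\Theta$. We need two known results.

**Theorem 4.1** (Girouard–Karpukhin–Lagacé [GKL]). *By removing small disks from a disk, one obtains smooth domains with $P\sigma_1$ arbitrarily close to $8\pi$.*

**Theorem 4.2** (Bucur–Nahon [BN, Section 2]). *Let the bounded Lipschitz domains $U_i$ satisfy a uniform cone condition, and let their complements converge to that of $U$ in the Hausdorff sense. Let the weights $\Theta_i$ be uniformly bounded, and suppose that the measures $\Theta_i\,ds$ on $\partial U_i$ converge weakly to $\Theta\,ds$ on $\partial U$. Then $\bar\sigma(U_i,\Theta_i)\to\bar\sigma(U,\Theta)$.*

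Under the same assumptions on the domains, $|U_i|\mu_1(U_i)\to|U|\mu_1(U)$; see [HP]. To attain a given point exactly, we build a two-parameter family in which the outer boundary controls $\mu_1$ and a small cluster of holes controls $\sigma_1$.

*Proof of Theorem 1.3.* The inclusion of $\mathcal E$ in the stated set was observed in [HM]. Both coordinates vanish for disconnected sets, and both are positive otherwise. One has $P\sigma_1<8\pi$ by [KS]. One also has $|\Omega|\mu_1\le\pi\mu_1(\mathbb D)$, with equality only for disks [W].

Now fix $0<x<8\pi$ and $0<y<\pi\mu_1(\mathbb D)$.

**Step 1. The weights.** Theorem 4.1 gives a smooth domain $\omega$ with $\bar\sigma(\omega,1)>x$. There is also a smooth positive weight $\theta$ with $\bar\sigma(\omega,\theta)<x$. Indeed, points have zero capacity, so it suffices to concentrate $\theta$ equally near two boundary points.

An inversion centered at a point $p\in\omega$ maps $\omega\setminus\{p\}$ onto $\mathbb R^2\setminus K$, where $K$ is compact with smooth boundary. It sends the measures $\theta\,ds$ and $ds$ to $\Theta_0\,ds$ and $\Theta_1\,ds$ on $\partial K$. We set $\Theta_t=(1-t)\Theta_0+t\Theta_1$.

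**Step 2. The domains.** Let $H_r$, $0\le r\le1$, be a continuous family of ellipses centered at the origin. We take $H_1=\mathbb D$, and $H_0$ so thin that $|H_0|\mu_1(H_0)<y$. Put $U_r=H_r\setminus\epsilon K$. We carry $\Theta_t$ to $\partial(\epsilon K)$ by scaling and extend it by zero on $\partial H_r$.

Removing a shrinking hole of fixed shape, with Neumann condition, does not change the eigenvalues in the limit. This applies to $\mu_1(U_0)$ and $\mu_1(U_1)$. By conformal invariance, the weighted problem on $U_r$ is the corresponding problem on $\omega$ with a neighborhood of $p$ of size $O(\epsilon)$ removed. Its eigenvalue lies between those for $\omega\setminus B(p,O(\epsilon))$ and for $\omega$, so it converges uniformly in $r$. We can therefore fix $\epsilon$ such that
$$
|U_0|\mu_1(U_0)<y<|U_1|\mu_1(U_1),\qquad\max_r\bar\sigma(U_r,\Theta_0)<x<\min_r\bar\sigma(U_r,\Theta_1).\tag{4.1}
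$$
The quantity $\bar\sigma$ does not change when the weight is multiplied by a constant. By Theorem 4.2 and compactness in $r$, (4.1) still holds with $\Theta_t$ replaced by $\widetilde\Theta_t=1+M\Theta_t$, for a large fixed $M$.

**Step 3. Removing the weights.** We use the oscillating boundaries of [BN]. On each component of $\partial(\epsilon K)$, let $\varphi_i$ be a sawtooth function of the arclength with $i$ equal teeth, slopes $\pm1$ and minimum $0$. We replace this component by the normal graph of $(\widetilde\Theta_t^2-1)^{1/2}\varphi_i$. For large $i$ this defines Lipschitz domains $\Omega^i_{r,t}$ satisfying a uniform cone condition.

If $(r_i,t_i)\to(r,t)$, then $\Omega^i_{r_i,t_i}$ converges to $U_r$, and its boundary measure converges weakly to $\widetilde\Theta_t\,ds$. By Theorem 4.2, the maps
$$
\Phi_i(r,t)=\big(P(\Omega^i_{r,t})\,\sigma_1(\Omega^i_{r,t})-x,\ \ |\Omega^i_{r,t}|\,\mu_1(\Omega^i_{r,t})-y\big)
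$$
are continuous on $[0,1]^2$ and converge uniformly to $\big(\bar\sigma(U_r,\widetilde\Theta_t)-x,\ |U_r|\mu_1(U_r)-y\big)$.

So for large $i$, the first component of $\Phi_i$ is negative on $\{t=0\}$ and positive on $\{t=1\}$. The second is negative on $\{r=0\}$ and positive on $\{r=1\}$. By the Poincaré–Miranda theorem $\Phi_i$ has a zero, which means that $(x,y)\in\mathcal E$. ∎

### 4.2. Open problems

Theorems 1.1 and 1.2 suggest that the lower bound conjectured in [HM] holds for the whole spectrum. Only the range $kL<Nw$ remains.

**Conjecture 1.** *Every bounded convex open set $\Omega\subset\mathbb R^2$ satisfies $P(\Omega)\sigma_k(\Omega)<|\Omega|\mu_k(\Omega)$ for every $k\ge1$.*

The upper bound $2$ of Theorem 1.1 cannot extend to all convex domains and all $k$, because of the Weyl laws. We expect these laws to give the right constant in the limit.

**Conjecture 2.** *The supremum of $F_k$ among plane convex domains tends to $4$ as $k\to\infty$.*
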